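\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathfrak F}
\newcommand{\E}{\mathfrak E}
\newcommand{\gdeg}{\operatorname{gdeg}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\pf}{\noindent\textsl{Proof:}\ }

\title[Riemann-Roch on semiabelian varieties]{A short Morse-theoretic proof of the noncompact Riemann-Roch formula on semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} Franecki and Kapranov expressed the Euler characteristic of a constructible complex on a semiabelian variety $G$ through the Gaussian degrees of the components of its characteristic cycle. We prove their formula by cutting $G$ along a fiber of a generic character $G\to\R/\Z$ and counting the critical points of one explicit proper function. The argument uses no index theorem, no intersection theory and no information about the characteristic cycle on a compactification.

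\section{Introduction and statement of results}

Consider a smooth complex algebraic variety $X$ and a constructible complex $\F$ on it. By this we mean a bounded complex of sheaves of $\C$-vector spaces whose cohomology is algebraically constructible. Its characteristic cycle $CC(\F)=\sum n_\nu[\Lambda_\nu]$ is an integer combination of irreducible conic Lagrangian subvarieties of $T^*X$. We fix the signs so that $CC(\C_Z[\dim Z])=[T^*_ZX]$ for a smooth closed subvariety $Z$. For compact $X$, the index theorem [6] recovers the Euler characteristic as an intersection number with the zero section:
\[
\chi(X,\F)=(CC(\F),[X])_{T^*X}. \tag{1.1}
\]

Franecki and Kapranov [2] proposed a replacement for the right hand side when $X=G$ is an algebraic group, compact or not. Let $\g$ be the Lie algebra of $G$. An element $\gamma\in\g^*$ extends to a left-invariant 1-form $\omega_\gamma$, with graph $\Omega_\gamma\subset T^*G$. The \emph{Gaussian degree} $\gdeg(\Lambda_\nu)$ is the number of points of $\Lambda_\nu\cap\Omega_\gamma$ for generic $\gamma$. The group $G$ is called \emph{semiabelian} if there is an exact sequence
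\[
1\to T\to G\to A\to 1 \tag{1.2}
\]
with $T=(\C^*)^r$ and $A$ an abelian variety. This note gives a new proof of the main theorem of [2].

\begin{stmt}{(1.3) Theorem}
For any constructible complex $\F$ on a semiabelian variety $G$, with $CC(\F)=\sum n_\nu[\Lambda_\nu]$, one has
\[
\chi(G,\F)=\sum_\nu n_\nu\gdeg(\Lambda_\nu).
\]
\end{stmt}

\begin{stmt}{(1.4) Corollary}
A perverse sheaf on $G$ has nonnegative Euler characteristic. For a smooth closed irreducible $Z\subset G$ one has $(-1)^{\dim Z}\chi(Z)=\gdeg(T^*_ZG)$.
\end{stmt}

As in [2], the first claim holds because perverse sheaves have effective characteristic cycles, and the second is the case $\F=\C_Z[\dim Z]$.

The original proof applies (1.1) to the direct image of $\F$ on a compactification of $G$. It computes the characteristic cycle of this direct image by Ginsburg's specialization theorem [3], in a version twisted by line bundles, and then follows the intersection number through the specialization. Wu and Zhou [13] found another approach, through an index theorem in the logarithmic cotangent bundle. They prove that theorem in two ways: by logarithmic $D$-modules, and by combining a noncompact form of (1.1) with an analysis along the boundary divisor.

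Some special cases have more direct proofs. Huh [5] treated smooth subvarieties of tori. Liu, Maxim and Wang [8] treated smooth subvarieties of any semiabelian variety by a circle-valued version of the nonproper Morse theory of Palais and Smale [10]. Elduque, Geske and Maxim [1] used stratified Morse theory to obtain the sign of the Euler characteristic for intersection homology and for local complete intersections. They assumed $G$ compact, and expected that a nonproper stratified Morse theory would remove this assumption.

The papers [8] and [1] are the closest to ours. The idea of using the circle-valued primitive of a generic integral invariant form, and of controlling it at infinity by a Palais-Smale condition, is taken from [8]. What we add is a way to avoid nonproper Morse theory altogether. Cut $G$ along a fiber of this primitive, so that the primitive becomes a real function $t$ with $0\le t<1$, and put
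\[
\varphi=\frac1{1-t}+\rho,
\]
where $\rho$ is a very slowly growing exhaustion of $G$. Then $\varphi$ is proper and has the same critical points as $t$, with none on the cut. So the ordinary Morse count applies, and it does so for an arbitrary $\F$. Formula (1.1) is not used, even when $G$ is compact. A compactification appears only to show that one cohomology space is finite-dimensional.

\section{The Gaussian degree and characters}

Let $G$ be as in (1.2). Theorem 1.3 is trivial for a point, so we assume $N=\dim G>0$. Invariant forms give an identification $T^*G=G\times\g^*$, under which $\Omega_\gamma=G\times\{\gamma\}$. We also identify a complex covector $\xi$ with the real covector $\Re\xi$. The differential of a real function on $G$ is then a map $G\to\g^*$.

Let $\Lambda\subset T^*G$ be a closed conic algebraic subvariety of pure dimension $N$, with irreducible components $\Lambda_\nu$. Let $\Lambda^0$ be a dense Zariski open subset of its smooth locus, and let $\pi:\Lambda\to\g^*$ be the projection.

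\begin{stmt}{(2.1) Proposition}
There is a nonempty Zariski open $V\subset\g^*\setminus\{0\}$ such that $\pi^{-1}(V)$ lies in $\Lambda^0$ and is proper over $V$, and such that for $\gamma\in V$ the graph $\Omega_\gamma$ meets each $\Lambda_\nu$ transversally in $\gdeg(\Lambda_\nu)$ points.
\end{stmt}

\pf Remove from $\g^*$ the origin, the closure of $\pi(\Lambda\setminus\Lambda^0)$, and the closures of the images of the components that do not dominate $\g^*$. All these sets have dimension less than $N$. The other components are generically finite over $\g^*$. Hence they are finite and \'etale over a smaller nonempty open set $V$, see [4], Exercise II.3.7 and Corollary III.10.7. A finite map is proper, and $\pi$ is \'etale at $(x,\gamma)\in\Lambda^0$ exactly when $G\times\{\gamma\}$ is transversal to $\Lambda$ there. \qed

\medskip

Let $T_+=(\R_{>0})^r\subset T$.

\begin{stmt}{(2.2) Proposition}
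There is a homomorphism of real Lie groups $\theta:G\to\R/\Z$, trivial on $T_+$, such that $d\theta=\Re\omega_\gamma$ with $\gamma\in V$.
\end{stmt}

\pf The group $G/T_+$ is an extension of $A$ by $(S^1)^r$, so it is a compact torus. The differentials of its characters form a subgroup $L\subset\g^*$, and the common kernel of the functionals $\Re\gamma$, $\gamma\in L$, is $\operatorname{Lie}T_+=\R^r\subset\C^r$. If $v\in\g$ is annihilated by all $\gamma\in L$, then both $v$ and $iv$ lie in $\R^r$, so $v=0$. Thus $L$ contains a complex basis of $\g^*$ together with all its integer combinations. It is therefore Zariski dense and meets $V$. \qed

\medskip

Fix such $\theta$ and $\gamma$, and consider the finite set
\[
P=\{x\in G:\ (x,\gamma)\in\Lambda\}.
\]

\begin{stmt}{(2.3) Proposition}
There is a smooth proper function $\rho:G\to[0,\infty)$, vanishing near $P$, such that for all $x\in G$ and all real $s\ge1$
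\[
(x,\ s\gamma+d\rho(x))\in\Lambda\quad\Longrightarrow\quad x\in P.
\]
\end{stmt}

\pf Choose a norm on $\g^*$ and a closed ball $B\subset V$ with center $\gamma$ and radius $\varepsilon>0$. By Proposition 2.1 the set $\pi^{-1}(B)$ is compact. (This is the Palais-Smale condition in our setting.) Its image $K\subset G$ is compact and contains $P$.

As a connected commutative real Lie group, $G$ is the product of a compact torus and a Euclidean space. Let $\ell$ be the projection to the second factor. It is proper, and $d\ell$ is invariant. Take a smooth function $\beta\ge0$ on this Euclidean space, with $\beta(y)=0$ for $|y|\le1$ and $\beta(y)=|y|$ for $|y|\ge2$. Its differential is bounded. So for small $\delta>0$ the proper function $\rho(x)=\beta(\delta\ell(x))$ vanishes near $K$ and satisfies $|d\rho|\le\varepsilon$ everywhere.

Suppose that $(x,s\gamma+d\rho(x))\in\Lambda$ with $s\ge1$. Since $\Lambda$ is conic, the point $(x,\gamma+s^{-1}d\rho(x))$ lies in $\pi^{-1}(B)$. Hence $x\in K$, so $d\rho(x)=0$ and $(x,\gamma)\in\Lambda$. \qed

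\section{Characteristic cycles and Morse theory}

We recall the local description of the characteristic cycle and three standard facts from [7]. None of them involves a group. For a bounded complex of sheaves $\E$ on a real manifold $M$, we denote by $SS(\E)\subset T^*M$ its microsupport. For a smooth real function $\varphi$ defined near $y\in M$, the \emph{local Morse complex} is
\[
\Phi_y(\varphi,\E)=\bigl(R\Gamma_{\{\varphi\ge\varphi(y)\}}\E\bigr)_y .
\]
A complex of vector spaces will be called \emph{finite} if its total cohomology is finite-dimensional.

For a constructible complex $\F$ on a smooth variety $X$, the set $\Lambda=SS(\F)$ is a closed conic Lagrangian algebraic subvariety of $T^*X$. We have $CC(\F)=\sum n_\nu[\Lambda_\nu]$, where $\Lambda_\nu$ runs over the components of $\Lambda$ and some $n_\nu$ may be zero. The multiplicities are determined on a dense Zariski open subset $\Lambda^0$ of the smooth locus of $\Lambda$, as follows. If $h$ is holomorphic near $x$ and the graph of $dh$ meets $\Lambda$ transversally at $(x,dh(x))\in\Lambda^0\cap\Lambda_\nu$, then $\Phi_x(\Re h,\F)$ is finite and
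\[
n_\nu=\chi\bigl(\Phi_x(\Re h,\F)\bigr). \tag{3.1}
\]
This is the Morse-theoretic definition of $CC(\F)$, see [12], Chapter 5, or [9], Section 3. In terms of an algebraic Whitney stratification adapted to $\F$, the set $\Lambda^0$ consists of the nondegenerate conormal covectors in $\Lambda$. On the stratum $S$ through $x$ the function $\Re h$ has a Morse point of index $\dim_\C S$. So (3.1) is $(-1)^{\dim_\C S}$ times the Euler characteristic of the normal Morse datum, in agreement with our sign convention.

The first fact is the usual count of critical points of an exhaustion function, stated for sheaves. See [7], Proposition 5.4.20, and also [11].

\begin{stmt}{(3.2) Proposition}
Let $\varphi:M\to\R$ be smooth, with $\{\varphi\le b\}\cap\operatorname{supp}\E$ compact for every $b\in\R$. Suppose that $d\varphi(y)\in SS(\E)$ for only finitely many points $y$, and that $\Phi_y(\varphi,\E)$ is finite at each of them. Then $R\Gamma(M,\E)$ is finite, and $\chi(M,\E)$ is the sum of $\chi(\Phi_y(\varphi,\E))$ over these points.
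\end{stmt}

The second is the microsupport estimate for a half-space. See [7], Proposition 5.4.8, or apply Proposition 5.4.14 there to $R\mathcal Hom(\C_{\{t\ge0\}},\E)$.

\begin{stmt}{(3.3) Proposition}
Let $t:M\to\R$ be a submersion such that $dt(y)\notin SS(\E)$ whenever $t(y)=0$. Then, over the hypersurface $\{t=0\}$, every element of $SS(R\Gamma_{\{t\ge0\}}\E)$ has the form $\xi-\mu\,dt$ with $\xi\in SS(\E)$ and $\mu\ge0$.
\end{stmt}

The third is a finiteness property, see [7], Section 8.4.

\begin{stmt}{(3.4) Proposition}
If $M$ is a compact real analytic manifold, $\E$ is $\R$-constructible and $U\subset M$ is open and subanalytic, then $R\Gamma(U,\E)$ is finite.
\end{stmt}

\section{Proof of Theorem 1.3}

Apply Section 2 to $\Lambda=SS(\F)$, with $\Lambda^0$ as in (3.1). This gives $\theta$, $\gamma$, $P$ and $\rho$. Choose $c\in\R/\Z$ outside $\theta(P)$, and put
\[
Y=\theta^{-1}(c),\qquad U=G\setminus Y.
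\]
To cut $G$ along $Y$, consider the manifold
\[
M=\{(x,t)\in G\times(-\infty,1):\ \theta(x)=c+t\ \text{ in }\R/\Z\}.
\]
The projection $p:M\to G$ is a local diffeomorphism. We use it to identify the cotangent spaces of $M$ with $\g^*$, so that $dt=\gamma$. It maps $\{t>0\}$ diffeomorphically onto $U$. It also maps $\{|t|<1/2\}$ diffeomorphically onto a neighborhood of $Y$, taking $\{t=0\}$ onto $Y$. Put
\[
\F^+=R\Gamma_{\{t\ge0\}}(p^{-1}\F).
\]

\begin{stmt}{(4.1) Lemma}
The complex $R\Gamma(M,\F^+)$ is finite, and $\chi(M,\F^+)=\sum n_\nu\gdeg(\Lambda_\nu)$.
\end{stmt}

\pf We apply Proposition 3.2 to
\[
\varphi(x,t)=\frac1{1-t}+\rho(x),\qquad d\varphi=(1-t)^{-2}\gamma+d\rho(x).
\]
The support of $\F^+$ lies in $\{t\ge0\}$, where $\varphi\ge1$. There the inequality $\varphi\le b$ implies $0\le t\le1-1/b$ and $\rho(x)\le b$. So the compactness assumption holds.

Suppose that $d\varphi\in SS(\F^+)$ at a point $(x,t)$. Then $t\ge0$, and we claim that $(x,d\varphi+\mu\gamma)\in\Lambda$ for some $\mu\ge0$. For $t>0$ this holds with $\mu=0$, because $\F^+=p^{-1}\F$ there. For $t=0$ it follows from Proposition 3.3, which applies because $Y\cap P=\emptyset$. Now Proposition 2.3, with $s=(1-t)^{-2}+\mu\ge1$, gives $x\in P$. In particular $t>0$.

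Conversely, each $x\in P$ has a unique lift $y=(x,t_x)$ with $t_x>0$. Near $y$ we have $\F^+=p^{-1}\F$ and $\varphi=1/(1-t)$. Hence $d\varphi(y)\in SS(\F^+)$, and the set $\{\varphi\ge\varphi(y)\}$ coincides near $y$ with $\{t\ge t_x\}$. The form $\omega_\gamma$ is closed, as $G$ is commutative. Let $h$ be its local holomorphic primitive with $h(x)=0$. Then $t-t_x=\Re h\circ p$ near $y$, so
\[
\Phi_y(\varphi,\F^+)=\Phi_x(\Re h,\F).
\]
The graph of $dh$ is an open part of $\Omega_\gamma$. By Proposition 2.1 and (3.1), this complex is finite and has Euler characteristic $n_\nu$, where $\Lambda_\nu$ is the unique component containing $(x,\gamma)$. Each $\Lambda_\nu$ occurs for exactly $\gdeg(\Lambda_\nu)$ points $x\in P$, and the lemma follows. \qed

\begin{stmt}{(4.2) Lemma}
The complex $R\Gamma(U,\F)$ is finite.
\end{stmt}

\pf Let $\overline G\to A$ be the $(\mathbb P^1)^r$-bundle associated with the principal $T$-bundle $G\to A$. It is a smooth compact variety containing $G$ as a Zariski open subset, and the extension of $\F$ by zero is constructible on it. By Proposition 3.4, it suffices to show that $U$ is semianalytic in $\overline G$.

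The variety $\overline G$ is covered by charts $W\times\C^r$, where $W\subset A$ is an open set over which $G$ is trivialized, and $z_1,\dots,z_r$ are the coordinates of $T$ or their inverses. Since $\theta$ is a character trivial on $T_+$, on $W\times(\C^*)^r$ we have
\[
e^{2\pi i(\theta-c)}=u\cdot\prod_k(z_k/|z_k|)^{m_k},
\]
with $m_k\in\Z$ and $u$ a real analytic function on $W$. Multiplying by $\prod|z_k|^{|m_k|}$ gives a function $f$ which is $u$ times a monomial in the $z_k$ and $\bar z_k$. So $f$ is real analytic on the whole chart. In this chart
\[
U=\{z_1\cdots z_r\ne0\}\setminus\{\Im f=0,\ \Re f>0\},
\]
which is semianalytic. \qed

\medskip

It remains to compare the distinguished triangles of the decompositions $\{t\ge0\}=\{t=0\}\sqcup\{t>0\}$ and $G=Y\sqcup U$. By excision and the properties of $p$ listed above, they have the same outer terms:
\begin{gather*}
R\Gamma_Y(G,\F)\longrightarrow R\Gamma(M,\F^+)\longrightarrow R\Gamma(U,\F)\overset{+1}{\longrightarrow},\\
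R\Gamma_Y(G,\F)\longrightarrow R\Gamma(G,\F)\longrightarrow R\Gamma(U,\F)\overset{+1}{\longrightarrow}.
\end{gather*}
The first triangle and the two lemmas show that $R\Gamma_Y(G,\F)$ is finite. So all terms of both triangles are finite, and $\chi(G,\F)=\chi(M,\F^+)$. Together with Lemma 4.1, this proves Theorem 1.3. \qed

\medskip

\noindent\textbf{(4.3) Remark.} The formula fails for the additive group $G=\C$, as noted in [2]. Take the constant sheaf and $\theta(z)=\Re z \bmod\Z$. The proof of Lemma 4.1 still works and gives $\chi(M,\F^+)=0$, whereas $\chi(G,\F)=1$. What fails is Lemma 4.2, since $U$ is now a union of infinitely many disjoint strips.

\end{document}
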